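# An $O(n\log n)$ algorithm for untangling red-on-a-line matchings

Claude

*Autonomous unpublished manuscript*

**Abstract**

A flip replaces two crossing segments of a red-blue matching by the other two red-blue segments on the same endpoints. We show that every matching between $n$ collinear red points and $n$ blue points can be made crossing-free with $O(n\log n)$ flips. The best previous bound was $\binom n2$, by Das et al., and $n-1$ flips are sometimes necessary. The worst case is thus determined up to a logarithmic factor. For matchings between any two point sets that are separated by a line, we also lower the bound from $O(n^3)$ to $O(n^2)$.

## 1 Introduction

Consider $n$ red and $n$ blue points in the plane, no three of them collinear unless they have the same color. A *matching* consists of $n$ straight segments that pair the red points with the blue points. It is *plane* if no two segments cross. If $rb$ and $r'b'$ cross, a *flip* replaces them by $rb'$ and $r'b$. This shortens the matching, so repeated flipping ends in a plane matching. However, a flip can create many new crossings. The *untangling problem* asks how many flips are needed if we choose the crossings well.

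The same question has been asked for several other structures:

- Traveling salesman tours, where a flip is the 2-opt move that removes a crossing [5].
- Uncolored perfect matchings, where a crossing can be resolved in two ways [2].
- Spanning trees and general multigraphs [1, 4].

Van Leeuwen and Schoone [5] proved that every flip sequence has length $O(n^3)$, by counting intersections with the lines spanned by the points. Their argument carries over to matchings [2]. For red-blue matchings in general position, no better bound is known even for the best choice of flips. For points in convex position, Biniaz, Maheshwari and Smid [1] showed that $O(n)$ flips suffice. They also introduced the case in which one color class is collinear, now called *red-on-a-line*, and gave an $O(n^2)$ bound for it. Das, Das, da Fonseca, Gerard and Rivier [3] improved this to $\binom n2$. The lower bound for this case is $n-1$ [2, 3]. The gap between linear and quadratic is still listed in the recent account of da Fonseca, Gerard and Rivier [4].

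We close this gap up to a logarithmic factor, with an algorithm that uses $O(n\log n)$ flips. Its outer loop follows [3]: it clears the segment at the blue point farthest from the line and then recurses on both sides, using the splitting observation of [2]. The new ingredients are the rule for choosing among the crossing segments and its analysis. Our potential refines the line counting of [5]. We group the lines through each red point into a Young diagram and weight its cells so that the total weight is only $O(n\log n)$. We then show that a constant fraction of our flips remove constant weight.

With a different method, we prove that $O(n^2)$ flips suffice whenever a line separates the two colors. Previously, only the general cubic bound applied to this class.

Section 2 presents the algorithm and the potential. Section 3 proves correctness and Section 4 counts the flips. Section 5 treats separated point sets, and Section 6 states what remains open.

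## 2 Algorithm

Let the red points $r_1,\dots,r_n$ lie on the $y$-axis, from bottom to top. Segments on opposite sides of the axis never cross, so the two sides can be untangled separately. We therefore assume that all blue points have positive abscissa.

The *position* of a blue point is the index of its current red partner. A flip exchanges the positions of two blue points. For blue points $u,w$ we write $u<_i w$ if $r_iu$ has smaller slope than $r_iw$. This is a total order for each $i$. A *block* is an interval of positions together with the blue points that occupy them.

The algorithm is shown in Figure 1, and is first called on the block of all positions. Throughout, $c$ denotes the current number of segments of $B$ that cross the segment of $v$. The potential $\Psi$ is defined in Section 2.1.

UNTANGLE($B$)

1. **if** $B$ is empty **then return**
2. $v:=$ a blue point of $B$ with the largest abscissa
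3. **while** $c>0$
4. &emsp;**if** some flip of the segment of $v$ raises $c$ to at least $2c+1$
5. &emsp;&emsp;**then** perform it &emsp; ▷ a *growing* flip
6. &emsp;**else** &emsp; ▷ assume that at least $c/2$ crossing segments have higher positions than $v$; otherwise reflect in the $x$-axis
7. &emsp;&emsp;let $w_1,\dots,w_a$ be the blue points of these segments, by increasing position
8. &emsp;&emsp;$k:=\lceil a/3\rceil$
9. &emsp;&emsp;flip $v$ with the point among $w_k,\dots,w_{2k-1}$ that makes $\Psi$ smallest &emsp; ▷ a *paid* flip
10. UNTANGLE(positions of $B$ below that of $v$)
11. UNTANGLE(positions of $B$ above that of $v$)

Figure 1: The algorithm for collinear red points

Line 9 is well defined, since $2k-1\le(2a+1)/3\le a$. We call $w_k,\dots,w_{2k-1}$ the *candidates*.

### 2.1 Potential

For a word $W$ over the letters $\mathsf L$ and $\mathsf U$, let

$$Y(W):=\{(s,t): s,t\ge1,\ \mathsf U^s\mathsf L^t\text{ is a subsequence of }W\},\qquad \psi(W):=\sum_{(s,t)\in Y(W)}\frac1{(s+t)^2}.$$

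The set $Y(W)$ is the usual Young diagram of a binary word.

Each position $i$ of a block gives two words, $W_i^+$ and $W_i^-$. Both list the blue points of the block in increasing order of $<_i$. A point is written as $\mathsf L$ if its position is lower than $i$, and as $\mathsf U$ if it is higher. The point at position $i$ is written as $\mathsf L$ in $W_i^+$ and as $\mathsf U$ in $W_i^-$.

At any time, the unfinished work consists of disjoint blocks: the one being processed and those waiting for a recursive call. We let $\Psi$ be the sum of $\psi(W_i^+)+\psi(W_i^-)$ over all positions of these blocks.

Reflection in the $x$-axis reverses each word, exchanges the two letters, and exchanges the two words of each position. This transposes each diagram and leaves $\Psi$ unchanged. The assumption in line 6 therefore loses no generality.

## 3 Correctness

**Theorem 1.** *UNTANGLE terminates with a plane matching.*

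*Proof.* Each flip shortens the matching, so the loop terminates. Let $i$ be the final position of $v$. By Lemma 2, the blue points at lower positions then lie strictly below the line $r_iv$, and those at higher positions lie strictly above it. The same holds for their red partners. Hence this line separates the two sub-blocks, whatever flips are made inside them. The claim follows by induction on the size of the block. □

**Lemma 2.** *Let $v$ have the largest abscissa in a block, and let $i$ be its position. A segment $r_jw$ of the block crosses $r_iv$ if and only if either $j>i$ and $w<_iv$, or $j<i$ and $v<_iw$.*

*Proof.* The condition says that $r_j$ and $w$ lie on opposite sides of the line $r_iv$, so it is necessary. If it holds, $r_jw$ meets this line at an abscissa strictly between $0$ and $x(w)\le x(v)$. The intersection is therefore interior to both segments. □

## 4 Number of flips

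**Theorem 3.** *Every red-on-a-line matching can be untangled with at most $2500\,n\ln n$ flips.*

*Proof.* By Lemma 6, $\Psi$ starts at no more than $2n\ln n$ and never increases. By Lemma 7, each paid flip lowers it by at least $1/338$. There are thus at most $676\,n\ln n$ paid flips. By Lemma 8, the total number of flips is at most $1+\log_26<3.6$ times as large. □

**Lemma 4.** *If $r_iu$ and $r_jw$ cross and $i<j$, then $w<_yu$ for all $i\le y\le j$.*

*Proof.* Let $z$ be the crossing point. The point $u$ lies on the ray from $r_i$ through $z$, beyond $z$. So it is on or above the line $r_yz$, and strictly above it if $y>i$. Likewise, $w$ is on or below this line, and strictly below it if $y<j$. At least one of the two relations is strict. □

**Lemma 5.** *Let $W$ have a $\mathsf U$ at place $p$ and an $\mathsf L$ at place $q>p$, and let $W'$ be obtained by exchanging them. Then $Y(W')\subseteq Y(W)$. Moreover, suppose that at most $H$ letters of $W$ are a $\mathsf U$ before place $q$ or an $\mathsf L$ after place $q$. Then for every $1\le j\le q-p$,*

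$$\psi(W)-\psi(W')\ge \frac{j}{(H+j)^2}.$$

*Proof.* Let $s_g$ be the number of $\mathsf U$'s among the first $g$ letters of $W$, and let $t_g$ be the number of $\mathsf L$'s among the remaining letters. A cell $(s,t)$ with $s,t\ge1$ belongs to $Y(W)$ exactly if $s\le s_g$ and $t\le t_g$ for some $g$. The exchange lowers both $s_g$ and $t_g$ by one for $p\le g<q$, and changes no other value. This proves the inclusion.

Fix $g$ with $p\le g<q$. The cell $(s_g,t_g)$ belongs to $Y(W)$. In $W'$, a prefix of length at most $g$ has fewer than $s_g$ letters $\mathsf U$, and a prefix of length at least $g$ is followed by fewer than $t_g$ letters $\mathsf L$. So this cell does not belong to $Y(W')$.

Increasing $g$ by one increases $s_g-t_g$ by one, so these cells are distinct. It also changes $s_g+t_g$ by exactly one, and $s_{q-1}+t_{q-1}\le H+1$. Hence each of the $j$ cells with $q-j\le g<q$ has $s_g+t_g\le H+j$. □

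**Lemma 6.** *Initially $\Psi\le2n\ln n$. No flip increases $\psi$ of any word, and splitting a block does not increase $\Psi$.*

*Proof.* A word of length at most $n$ has only cells with $s+t\le n$. Its weight is therefore at most $\sum_{m=2}^n(m-1)/m^2\le\ln n$. There are $2n$ words.

Consider a flip of $r_iu$ and $r_jw$ with $i<j$. A word $W_y^\pm$ changes only if $u$ is written as $\mathsf L$ and $w$ as $\mathsf U$, which requires $i\le y\le j$. By Lemma 4, the letter of $w$ then precedes that of $u$. The flip exchanges these two letters, so Lemma 5 applies.

When a block is split, each word is discarded or replaced by a subsequence of itself. This cannot add a cell to its diagram. □

**Lemma 7.** *Every paid flip lowers $\Psi$ by at least $1/338$.*

*Proof.* Let $j_0$ be the position of $v$ and $j_l$ the position of $w_l$. We look at the $k$ words $W_y^+$ with $y\in\{j_0,\dots,j_{k-1}\}$. In each of them, $v$ is written as $\mathsf L$ and all $k$ candidates are written as $\mathsf U$. By Lemma 4, all candidates precede $v$.

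For such a word, let $H_y$ count the $\mathsf U$'s before $v$ and the $\mathsf L$'s after $v$. For $y=j_0$, Lemma 2 gives $H_y=c$. For $y=j_l$ with $l\ge1$, we claim that $H_y$ is the value that $c$ would have after flipping $v$ with $w_l$. Indeed, that flip moves $v$ to position $y$ and $w_l$ to a lower position, and it moves no other point. As $w_l<_yv$, the point $w_l$ contributes neither to $H_y$ nor to the new value of $c$. Every other point contributes equally to both, by Lemma 2.

No growing flip is available, so in all cases

$$H_y\le2c\le4a\le12k.$$

Now fix one of the $k$ words. Its $j$-th candidate, counted backwards from $v$, is at least $j$ places before $v$. By Lemma 5, flipping $v$ with this candidate lowers the weight of the word by at least $j/(13k)^2$. Summed over the $k$ candidates, these decreases amount to at least

$$\frac{k(k+1)/2}{169k^2}\ge\frac1{338}.$$

Summed over the $k$ words as well, they amount to at least $k/338$. So one of the $k$ candidates lowers the total weight of these words by at least $1/338$. By Lemma 6, the weights of the other words do not increase. Line 9 chooses a candidate that is at least as good. □

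**Lemma 8.** *The number of growing flips is at most $\log_26$ times the number of paid flips.*

*Proof.* We follow $\log_2(c+1)$ during one execution of the loop. It starts at a nonnegative value and ends at zero. A growing flip raises it by at least one.

Consider a paid flip with $w_l$, where $l\le2k-1$. By Lemmas 4 and 2, the segments of $w_{l+1},\dots,w_a$ still cross the segment of $v$ afterwards. The new value $c'$ therefore satisfies

$$c'+1\ge a-2k+2\ge\frac{a+2}3\ge\frac{c+1}6.$$

So a paid flip lowers $\log_2(c+1)$ by at most $\log_26$. □

## 5 Separated point sets

We now assume only that the red points have negative abscissa and the blue points have positive abscissa. Whether two red-blue segments cross depends only on the orientations of triples containing both colors. After a small perturbation, we may thus assume that no three points are collinear and that all abscissas are distinct.

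A *curve* is the graph of a continuous function that starts at a red point, ends at a blue point, and contains no other input point. Its *chord* is the segment between its endpoints. Every curve is defined at $x=0$. The curves of a family always have distinct endpoints, and $X+\eta$ and $X-\eta$ denote adding and removing a curve.

A *stack* is a family of convex curves that can be numbered so that $\gamma_i\le\gamma_j$ on their common domain whenever $i<j$. Pairwise disjoint convex curves form a stack, ordered by their heights at $x=0$.

For a point $z$ of the plane, let $d_X(z)$ be the number of curves of $X$ that pass strictly below $z$. We write $Y\succeq X$ if the two families have the same endpoints and $d_Y\le d_X$ everywhere. Finally, let

$$\Phi(X):=\sum_{z\text{ endpoint of }X}\omega(d_X(z)),\qquad\text{where }\omega(0)=0\text{ and }\omega(d)=3d-2\text{ for }d\ge1.$$

**Theorem 9.** *If a line separates the red points from the blue points, then every matching can be untangled with at most $7\binom n2$ flips.*

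*Proof.* By Lemma 11, at most $\binom n2$ flips turn the matching into the chords of a stack $\Gamma$. By Lemma 13, at most $\Phi(\Gamma)$ further flips make it plane. Each pair of curves contributes at most two to the sum of $d_\Gamma(z)$ over all endpoints, one for each color. Hence $\Phi(\Gamma)\le6\binom n2$. □

**Lemma 10.** *Let $e_i=r_ib_i$, for $1\le i\le m$, be segments of a matching with increasing slopes. Suppose that $e_i$ crosses $e_{i+1}$ in a point $z_i$, and that $z_1,\dots,z_{m-1}$ are ordered from left to right. Then $m-1$ flips turn these segments into $r_1b_m$ and the segments $r_{i+1}b_i$ for $1\le i<m$. By reflection, the same holds for decreasing slopes.*

*Proof.* We use induction on $m$, the case $m=1$ being trivial. The path $r_1,z_1,\dots,z_{m-1},b_m$ is convex, so all $z_i$ lie strictly below the line $\Lambda=r_1b_m$. Since $r_1$ is on $\Lambda$, the point $b_1$ is strictly below it. Let $j<m$ be the largest index for which $b_j$ is strictly below $\Lambda$. The segment $e_{j+1}$ contains $z_j$, so $r_{j+1}$ is strictly below $\Lambda$ too.

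We claim that $r_1b_j$ crosses $r_{j+1}b_m$. As $r_{j+1}$ is below $\Lambda$, the point $r_1$ is above the line $r_{j+1}b_m$. By convexity, $b_m$ is on or above the line of $e_{j+1}$, while $b_j$ is strictly below that line. Both lie to the right of $r_{j+1}$, so $b_j$ is below the line $r_{j+1}b_m$. Symmetrically, the line $r_1b_j$ has $b_m$ above it and $r_{j+1}$ below it. This proves the claim.

Apply the induction hypothesis to $e_1,\dots,e_j$ and to $e_{j+1},\dots,e_m$. Then flip $r_1b_j$ with $r_{j+1}b_m$. □

**Lemma 11.** *At most $\binom n2$ flips turn any matching into the chords of a stack.*

*Proof.* We keep a pool of segments, initially all of them. Let $E$ be the upper envelope of the pool. Let $r$ be the rightmost red endpoint on $E$, and $b$ the leftmost blue endpoint on $E$. Both exist, since the leftmost and rightmost endpoints of the pool are on $E$.

No endpoint between $r$ and $b$ lies on $E$, so there $E$ is locally a maximum of linear functions. The part $\gamma$ of $E$ from $r$ to $b$ is therefore a convex curve. It follows segments $e_1,\dots,e_m$ as in Lemma 10. We apply that lemma, remove the resulting segment $rb$ from the pool, and record $\gamma$.

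Each other new segment $r_{i+1}b_i$ lies on or below the concave path $r_{i+1},z_i,b_i$, and hence on or below $E$. So the envelope never rises, and the recorded curves form a stack in reverse order. A pool of $N$ segments costs at most $N-1$ flips before it shrinks. □

**Lemma 12.** *Let $Y\succeq X$, and let $\eta$ be a further curve. Call an endpoint $z$ of $X+\eta$ exposed if $d_Y(z)=0<d_X(z)$. Let $n_1$ be the number of exposed endpoints of $\eta$, and let $n_2$ be the number of exposed endpoints of $X$ strictly above $\eta$. Then*

$$\Phi(X+\eta)-\Phi(Y+\eta)\ge\Phi(X)-\Phi(Y)+n_1+2n_2.$$

*Proof.* An endpoint $z$ of $\eta$ contributes $\omega(d_X(z))-\omega(d_Y(z))\ge0$ to the left side, and at least one if it is exposed. An endpoint of $X$ strictly above $\eta$ contributes $3(d_X(z)-d_Y(z))$ to the left side. Its contribution to $\Phi(X)-\Phi(Y)$ is smaller by two if it is exposed, and is the same otherwise. Every other endpoint contributes equally to both differences. □

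**Lemma 13.** *The chords of a stack $\Gamma$ can be turned into a plane matching $M\succeq\Gamma$ with at most $\Phi(\Gamma)-\Phi(M)$ flips.*

*Proof.* We use induction on the number $N$ of curves. If the chords are already plane, we take them as $M$, since a chord lies on or above its convex curve. Otherwise $N\ge2$. Let $g$ be the lowest curve of $\Gamma$, with red end $a$ and blue end $b$.

*Step 1: the upper curves.* Apply the induction hypothesis to $\Gamma-g$, and call the result $S$. No segment of $S$ passes strictly below $g$, so $\Gamma_1:=S+g$ is a stack, and $\Gamma_1\succeq\Gamma$. By Lemma 12, we have used at most $\Phi(\Gamma)-\Phi(\Gamma_1)$ flips.

*Step 2: all curves but the second lowest.* Let $f=pq$ be the lowest segment of $S$, with $p$ red. Apply the induction hypothesis to $X:=\Gamma_1-f$, and call the result $T$. From $T\succeq X$ we obtain two facts.

- (A) No segment of $T$ passes strictly below $g$.
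- (B) At any abscissa, at most one segment of $T$ is strictly below $f$. None is if $g$ is undefined there.

If $f$ crosses no segment of $T$, we take $M:=T+f$ and are done by Lemma 12. Assume from now on that it crosses one.

*Step 3: the segments below $f$.* Let $[x_L,x_R]$ be the common domain of $f$ and $g$. Suppose that a segment $h\in T$ is strictly below $f$ at the left end of the common domain of $h$ and $f$. We claim that this end is $x_L$.

If the red end of $h$ is to the right of $p$, then it lies below $f$. It must be $a$, because no endpoint of $S-f$ lies below $f$. Otherwise $h$ passes below $p$, and (B) shows that $g$ is defined at $x(p)$. The claim holds in both cases.

By (B), there is at most one such segment $h$. The symmetric statement holds on the right. A segment that lies below $f$ without crossing it would be the unique segment at both ends, and then nothing could cross $f$. So the only segments of $T$ that pass below $f$ are the following two, at least one of which exists:

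- a segment $u$ that crosses $f$ in a point $s$ and is below $f$ exactly on $[x_L,x(s))$;
- a segment $v$ that crosses $f$ in a point $t$ and is below $f$ exactly on $(x(t),x_R]$.

If both exist, then $x(s)<x(t)$, by (B) and because $T$ is plane.

Let $\kappa$ be the concave curve that follows $u$ from its red end to $s$, then $f$ to $t$, and then $v$ to its blue end. If $u$ is missing, $\kappa$ starts at $p$. If $v$ is missing, it ends at $q$. Denote its ends by $\alpha$ and $\beta$. We need two more facts.

- (C) No segment of $T+f$ passes strictly below $\kappa$.
- (D) The domain of $\kappa$ is contained in that of $g$, and the chord $\alpha\beta$ lies on or above $g$.

We have just shown (C) for the part of $\kappa$ on $f$. On the part on $u$, it is clear for the segment $f$. Suppose that $h\in T$ is strictly below $u$ at some $x\le x(s)$. Then $h$ is strictly below $u$ on their whole common domain. This domain contains $x$ and $0$, and hence also $\max\{x,x_L\}$. At that abscissa $h$ is strictly below $f$, contrary to the list above. The part on $v$ is symmetric.

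For (D), suppose that $\alpha$ is to the left of $a$. Then $\kappa$ is defined at $x(a)$. It cannot pass above $a$, by (C). It cannot pass below $a$, by (A) and $f\ge g$. Being a curve, it cannot pass through $a$. So $\alpha$ is not to the left of $a$, and symmetrically $\beta$ is not to the right of $b$. Both points lie on or above the convex curve $g$, and therefore so does $\alpha\beta$.

*Step 4: flipping along $\kappa$.* Apply Lemma 10 to the two or three segments that $\kappa$ follows. This takes one flip for each of $u$ and $v$ that exists, and it creates $\alpha\beta$.

Let $\Gamma_2$ be obtained from $T$ by replacing $u$ with the convex path from $p$ via $s$ to the blue end of $u$, and $v$ with the convex path from the red end of $v$ via $t$ to $q$. Its $N-1$ curves are pairwise disjoint, so it is a stack. Its chords, together with $\alpha\beta$, are the current segments.

At every abscissa, $\Gamma_2+\kappa$ and $T+f$ have the same multiset of heights. Replacing $\kappa$ by $\alpha\beta$ changes $d(z)$ only for points $z$ strictly above $\alpha\beta$ and on or below $\kappa$. By (C), no endpoint of $\Gamma$ is such a point, and the new value of $d(z)$ is one. By (D), such a point has $d_{\Gamma_1}(z)\ge1$. With $\Gamma_3:=\Gamma_2+\alpha\beta$, we conclude that

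$$\Gamma_3\succeq\Gamma_1\qquad\text{and}\qquad\Phi(\Gamma_3)=\Phi(T+f).$$

We pay for the flips of this step by Lemma 12, applied to $T\succeq X$ and $\eta=f$. There are three cases.

- If only $u$ exists, then $q=\beta$. By (C) and (D), $d_T(q)=0<d_X(q)$, so $n_1\ge1$.
- If only $v$ exists, the same holds for $p=\alpha$.
- If both exist, then by (C) the lowest segment of $T$ is $u$ at $x(s)$ and $v$ at $x(t)$. The domains of $u$ and $v$ together cover the interval between these abscissas. As $T$ is plane, its lowest segment can change only at an endpoint on its lower envelope. So some endpoint $z$ of $T$ in this interval has $d_T(z)=0$. By (C) it is strictly above $f$, and by (D) the curve $g$ is defined there. Hence $d_X(z)>0$ and $n_2\ge1$.

In every case, Steps 2 and 4 together use at most $\Phi(\Gamma_1)-\Phi(\Gamma_3)$ flips.

*Step 5: the remaining curves.* Apply the induction hypothesis to $\Gamma_2$, call the result $R$, and let $M:=R+\alpha\beta$. By (C), no curve of $\Gamma_2$ passes strictly below $\alpha\beta$. The same is then true of $R$, so $M$ is plane. We have $M\succeq\Gamma_3\succeq\Gamma_1\succeq\Gamma$. By Lemma 12, this step uses at most $\Phi(\Gamma_3)-\Phi(M)$ flips. The three bounds add up to $\Phi(\Gamma)-\Phi(M)$. □

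## 6 Discussion

The worst-case number of flips needed for a red-on-a-line matching lies between $n-1$ and $O(n\log n)$. We do not know whether the logarithm is necessary. In our analysis, it is the total weight of a single Young diagram.

For separated point sets, we do not claim that $O(n^2)$ is optimal. The method of Section 4 does not apply to them directly, because a segment without crossings need not split the instance, even if it ends at an extreme point. Neither of our arguments improves the $O(n^3)$ bound of van Leeuwen and Schoone for unrestricted red-blue matchings or for tours.
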